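\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\title{The four-dimensional Anderson model: a short proof through the ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[definition]{Proposition}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Eb}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Tb}{\mathbb T}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Uc}{\mathcal U}
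\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\boldsymbol{p}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{abstract}
Deng and Shen proved that the Green's function of the Anderson Hamiltonian on the four-dimensional torus, with mollified white noise and coupling $\lambda|\log\eps|^{-1/2}$, has Gaussian fluctuations with an explicit covariance when $\lambda$ is small. We give a short proof of their theorem which does not expand the Green's function in powers of the noise.

The main point is that the logarithm of the ground state, measured in BMO, is a Lipschitz function of the potential in $L^2$ for as long as it stays small. Gaussian concentration then yields a Sobolev inequality for the renormalized operator, uniformly in $\eps$. Asymptotic Gaussianity follows at once from this inequality, and the mean and covariance are found from differential equations for the first three cumulants.
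\end{abstract}

\maketitle

\section{Introduction}
The aim of this paper is to give a short, self-contained proof of the fluctuation theorem of Deng and Shen \cite{DS26} for the elliptic Anderson model in its critical dimension.

In perturbation theory this model needs a number of counterterms that diverges as the cutoff is removed. We never meet them individually, because subtracting the ground state energy removes them all at once.

\subsection{The main result}
Write $\Tb^4=[-\pi,\pi]^4$ and let $\xi$ be white noise on it. The mollifier $\rho\geq0$ is smooth, has compact support and integral one, and is invariant under permutations and reflections of the coordinates. With $\rho_\eps=\eps^{-4}\rho(\cdot/\eps)$ and $\xi_\eps=\rho_\eps*\xi$, set
\begin{equation}\label{eq.L}
\Lc_\eps:=1-\Delta-\lambda_\eps\xi_\eps+\Cc_\eps,\qquad \lambda_\eps:=\lambda|\log\eps|^{-1/2}.
\end{equation}
We denote by $G_\eps(x,y)$ the kernel of $\Lc_\eps^{-1}$, taken to be zero when there is no inverse, and by $G(x-y)$ the kernel of $(1-\Delta)^{-1}$.

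\begin{thm}[{\cite[Theorem 1.1]{DS26}}]\label{thm.main}
There is an absolute constant $\lambda_0\in(0,1]$ with the following property. For $0<\lambda\leq\lambda_0$ one can choose deterministic real numbers $\Cc_\eps$ such that, as $\eps\to0$,
\[\lambda_\eps^{-1}(G_\eps-G)\xrightarrow{\mathrm{law}}\Hc\qquad\text{in }H^{-s}(\Tb^4\times\Tb^4),\text{ for every }s>4.\]
Here $\Hc$ is the centered Gaussian field determined by
\begin{equation}\label{eq.cov}
\Eb\,\Hc(x_1,y_1)\Hc(x_2,y_2)=\sigma^2\int_{\Tb^4}G(x_1-z)G(y_1-z)G(x_2-z)G(y_2-z)\,\mathrm dz,\qquad \sigma^2:=\frac{2\pi^2}{2\pi^2-\lambda^2}.
\end{equation}
\end{thm}

\begin{remark}
No result on the Anderson model is used below. Besides basic spectral and elliptic theory, the proof relies on the general facts about Gaussian measures and Muckenhoupt weights stated in Section \ref{sec.prelim}.
\end{remark}

\begin{remark}
The constant $\Cc_\eps$ is fixed by the normalization \eqref{eq.norm} rather than by a series. Up to a bounded shift, it is minus the typical ground state energy of $-\Delta-\lambda_\eps\xi_\eps$.
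\end{remark}

\subsection{Critical equations at weak coupling}
Gaussian fluctuations with an enhanced variance were first established for the two-dimensional stochastic heat equation \cite{CSZ17}, and then for the two-dimensional KPZ equation \cite{CSZ20,Gu20}. In those problems the noise is white in time, which removes most Wick pairings. The Anderson model has no such structure. Gabriel and Rosati \cite{GR26} identified the limit of each fixed order of its renormalized expansion and found the constant $\sigma^2$. Deng and Shen \cite{DS26} controlled the expansion up to order $|\log\eps|$ and, using \cite{GR26}, proved Theorem \ref{thm.main}. These two papers are the closest to the present one.

More recently, Ferdinand \cite{Fer26} has treated the multicomponent dynamical $\Phi^4_4$ model by a renormalization group method. Footnote 4 of that paper reports an announcement of AI-generated results for the Anderson model in the full subcritical range of couplings and in the critical window. We have not seen those arguments and cannot compare with them. Only small $\lambda$ is considered here.

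\subsubsection{A comparison between two proofs}
(1) In \cite{DS26} the operator is inverted with a parametrix of order $|\log\eps|$. This calls for nested renormalizations, Hepp trees, and sharp bounds on sums over factorially many pairings. Here that part is replaced by Proposition \ref{prop.ground}, whose proof takes about a page and involves no induction on scales or on the order.

(2) In \cite{DS26} the limit is identified through the analysis of diagrams of every order in \cite{GR26}. Here it is identified from cumulants of order at most four, and the only graphs that occur are trees with at most four vertices.

On the other hand, our argument uses that \eqref{eq.L} is a linear scalar operator with a positive ground state. It does not give the high order diagram estimates of \cite{DS26}, which were designed with nonlinear equations in mind.

\subsection{Ideas of the proof}
From now on we abbreviate
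\[g:=\lambda_\eps,\qquad V:=g\xi_\eps,\qquad M:=\eps^{-1},\qquad\text{so that}\qquad g^2\log M=\lambda^2.\]

\subsubsection{The ground state}
Let $e^h$ be the ground state of $-\Delta-V$. If $V$ is varied in a direction $W$, the variation $v$ of $h$ solves $-\nabla\cdot(e^{2h}\nabla v)=e^{2h}(W+\mathrm{const})$. For $h=0$, Sobolev embedding in dimension four gives $\|\nabla v\|_{L^4}\lesssim\|W\|_{L^2}$, and the left side controls the BMO norm of $v$. Classical weighted inequalities show that this persists when $h$ is small in BMO.

\textbf{Observation 1:} while $h$ is small in BMO, it is an $O(g)$-Lipschitz function of the white noise, with values in BMO.

By stationarity the Haar coefficients of $h$ have mean zero, so each of the roughly $|\log\eps|$ relevant scales contributes $O(g^2)$ to the mean square oscillation of $h$ on a cube. The oscillation is therefore $O(\lambda)$. Deviations of order one have probability $e^{-c/g^2}=\eps^{c/\lambda^2}$, which allows a union bound over cubes. A continuity argument in the coupling then shows that $h$ is indeed small in BMO.

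\subsubsection{Cumulant bounds}
Conjugating by $e^h$ turns this into the Sobolev inequality $\langle u,\Lc_\eps u\rangle\gtrsim\|u\|_{L^4}^2$. Thus the resolvent maps $L^{4/3}$ to $L^4$, while multiplication by a function in $L^2$ maps $L^4$ back to $L^{4/3}$.

\textbf{Observation 2:} each derivative of the exact resolvent with respect to the white noise costs a factor $g$, with no logarithm.

Gaussianity follows from the second order Poincar\'e inequality, and the $n$-th cumulant is $O(g^{2n-2})$ for $n\leq 4$.

\subsubsection{The limiting variance}
To compute the first two cumulants, we give a mass to the frequencies below $\mu$ and lower $\mu$ from $M$ to $1$. The derivative of the $n$-th cumulant in $\mu$ involves the $(n+1)$-th.

\textbf{Observation 3:} the a priori bound on the fourth cumulant closes this hierarchy.

What remains is the equation $\mu\partial_\mu y\approx-g^2y^2/(2\pi^2)$ for the normalized variance, with $y\approx1$ at $\mu=M$. Its solution at $\mu=1$ is $\sigma^2$.

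\subsection{Relation to other methods}
The individual tools are known. Exponential changes of unknown for Anderson models appear in \cite{HL15}. Gradient estimates for weights whose logarithm is small in BMO are proved in \cite{BDGP20}; see also \cite{CMP16}. We obtain the case we need by the conjugation argument of \cite{CRW76}. Estimating the sensitivity to the noise in place of diagrams is a standard strategy in stochastic homogenization \cite{GO11}, and was brought to regularity structures in \cite{LOTT24}. For the lattice Anderson model, \cite{BDH25} derives concentration of resolvent entries from $\ell^4$ bounds. The second order Poincar\'e inequality was applied to the KPZ equation in \cite{Gu20}. Combining the tree formula with resolvent bounds is the idea of the loop vertex expansion \cite{Riv07}. Our flow is of Polchinski--Wetterich type \cite{Pol84,Wet93}, and flow equations for cumulants were introduced into singular SPDEs by Duch \cite{Duc21}. The contribution of this paper is the BMO bootstrap for the ground state, and its use as a nonperturbative input to the flow.

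\section{Notations and preliminaries}\label{sec.prelim}
\subsection{Conventions}
The letters $C,c$ stand for positive absolute constants. The constants in $\lesssim$ and $O(\cdot)$ may also depend on $\rho$ and $\lambda$, and $\eps$ is always small in terms of these two. We write $\|\cdot\|_q$ for the norm of $L^q(\Tb^4)$, $\langle u,v\rangle=\int\bar uv$, and $\fint$ for an average, taken over $\Tb^4$ if no domain is shown. For $p,q\in\Zb^4$ and an operator $K$, let
\[e_p(x):=e^{ip\cdot x},\qquad \langle p\rangle^2:=1+|p|^2,\qquad K_{pq}:=\fint e_{-p}\,Ke_q.\]
The squared $H^{-s}$ norm of the kernel of $K$ is $\sum_{p,q}(1+|p|^2+|q|^2)^{-s}|K_{pq}|^2$. For $s>4$ it is at most a constant times $\|K\|_{2\to2}^2$.

Fix a smooth radial function $\theta:\Rb^4\to[0,1]$ which equals $1$ for $|k|\leq1/2$ and $0$ for $|k|\geq1$. Let $P_\mu$ be the Fourier multiplier with symbol $\theta(k/\mu)$. The operator $\Delta^{-1}$ is understood to annihilate constants.

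\subsection{Functions of the noise}
Let $\eta_\eps=\rho_\eps*\rho_\eps$. We have $V=\sum_\ell V_\ell e_\ell$ with $\Eb V_\ell V_{\ell'}=c_\ell\mathbf 1_{\ell+\ell'=0}$, and
\begin{equation}\label{eq.noise}
c_\ell=(2\pi)^{-4}g^2|\widehat\rho(\eps\ell)|^2,\qquad \sum_\ell c_\ell\lesssim g^2M^4,\qquad \Eb\|V\|_{C^1}^n\lesssim_n\eps^{-5n}.
\end{equation}
The last bound is the triangle inequality for the Fourier series.

For a function $F$ of $V$, let $\mathrm dF[W]$ be its derivative in the direction $W$, extended linearly to complex $W$. The norms of its first two derivatives with respect to $\xi$ are
\[\|DF\|:=\sup_{\|w\|_2\leq1}|\mathrm dF[g\rho_\eps*w]|,\qquad \|D^2F\|:=\sup_{\|w\|_2,\|w'\|_2\leq1}|\mathrm d^2F[g\rho_\eps*w,g\rho_\eps*w']|.\]
Joint cumulants are denoted by $\kappa$. They are multilinear, without complex conjugation, whereas $\Var F=\Eb|F-\Eb F|^2$. We use four standard facts. In (G2)--(G4) the functions are assumed to have bounded derivatives of every positive order on $C(\Tb^4;\Rb)$.
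\begin{enumerate}[(G1)]
\item \emph{Concentration} \cite{Led01}. If $F$ is real and $K$-Lipschitz in $V$ for the $L^2$ norm, then $\Var F\leq K^2g^2$ and $\Pb(|F-\Eb F|>t)\leq2\exp(-t^2/(2K^2g^2))$.
\item \emph{Poincar\'e inequality} \cite{Led01}. $\Var F\leq\Eb\|DF\|^2=\sum_\ell c_\ell\,\Eb|\mathrm dF[e_\ell]|^2$.
\item \emph{Second order Poincar\'e inequality} \cite{Cha09}, \cite[Theorem 1.1]{NPR09}. If $F$ is real, centered and of variance one, its Wasserstein distance to a standard Gaussian is at most $C(\Eb\|DF\|^4)^{1/4}(\Eb\|D^2F\|^4)^{1/4}$.
\item \emph{Tree formula} \cite{BK87,AR95}; see \cite[Appendix A]{GuR13} for the formulation with Gaussian replicas. We have
\begin{equation}\label{eq.tree}
\kappa(F_1,\dots,F_n)=\sum_\tau\int_{[0,1]^\tau}\Eb_{\tau,t}\bigg[\prod_{\{i,j\}\in\tau}\Big(\sum_\ell c_\ell\,\mathrm d_i[e_\ell]\,\mathrm d_j[e_{-\ell}]\Big)\prod_{i=1}^nF_i(V^{(i)})\bigg]\mathrm dt.
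\end{equation}
The sum is over trees $\tau$ on $\{1,\dots,n\}$, with one variable $t_e$ per edge, and $\mathrm d_i$ differentiates in $V^{(i)}$. Under $\Eb_{\tau,t}$ the fields $V^{(i)}$ are jointly Gaussian and \emph{each has the law of $V$}. The covariance between $V^{(i)}$ and $V^{(j)}$ is that of $V$ times the smallest $t_e$ on the path from $i$ to $j$.
\end{enumerate}
Where these facts are stated for finitely many Gaussian variables, the versions above follow by truncating the Fourier series of $V$.

\subsection{Weighted inequalities}
For a periodic function $h$ and an axis-parallel cube $I\subset\Rb^4$, put
\[h_I:=\fint_Ih,\qquad \osc_Ih:=\Big(\fint_I|h-h_I|^2\Big)^{1/2},\qquad \|h\|_*:=\sup_{\mathrm{side}(I)\leq2\pi}\osc_Ih.\]
The Poincar\'e and H\"older inequalities on $I$ give $\|h\|_*\leq C\|\nabla h\|_4$. For a smooth symbol $\zeta$ on $\Rb^4$, let $[\zeta]:=\max_{|\alpha|\leq6}\sup_k|k|^{|\alpha|}|\partial^\alpha\zeta(k)|$. This quantity is invariant under dilations.

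\begin{lemma}\label{lem.weight}
There is an absolute constant $\delta_0>0$ such that the following hold for every smooth real $h$ on $\Tb^4$ with $\fint h=0$ and $\|h\|_*\leq\delta_0$.
\begin{enumerate}[(a)]
\item $\fint e^{4|h|}\leq2$.
\item If $Z$ is the Fourier multiplier with symbol $\zeta$ and $q\in\{2,4\}$, then
\[\|e^hZe^{-h}\|_{q\to q}\leq C[\zeta],\qquad \|e^hZe^{-h}-Z\|_{q\to q}\leq C[\zeta]\,\|h\|_*.\]
\item $\|e^h\nabla\Delta^{-1}e^{-h}\|_{2\to4}\leq C$.
\end{enumerate}
\end{lemma}
\begin{proof}
By periodicity, $\osc_Ih\leq C\|h\|_*$ for cubes of all sizes. For small $\delta_0$, the John--Nirenberg inequality \cite{JN61} therefore gives $\fint_Ie^{4|h-h_I|}\leq2$ for every cube. This contains (a). It also shows that $w=e^h$ satisfies
\begin{equation}\label{eq.Ap}
\sup_I\Big(\fint_Iw^4\Big)^{1/4}\Big(\fint_Iw^{-2}\Big)^{1/2}\leq2.
\end{equation}
In particular $w^q$ is an $A_q$ weight for $q=2,4$. Under \eqref{eq.Ap}, the weighted Mikhlin theorem \cite{KW79} and the weighted fractional integration theorem \cite{MW74} state that, on $\Rb^4$,
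\[\|wZf\|_{L^q}\leq C[\zeta]\,\|wf\|_{L^q},\qquad \|w\,(|x|^{-3}*f)\|_{L^4}\leq C\|wf\|_{L^2}.\]
The second inequality implies (c), since the kernel of $\nabla\Delta^{-1}$ on the torus is bounded by $C|x|^{-3}$.

To transfer the first one to the torus, apply it to $\varphi(\cdot/L)f$, where $f$ is a trigonometric polynomial and $0\neq\widehat\varphi\in C_c^\infty$. We have $Z(\varphi(\cdot/L)f)=\varphi(\cdot/L)Zf+O_{f,\zeta,\varphi}(L^{-1}(1+|x|/L)^{-5})$. Dividing by $L^{4/q}$ and letting $L\to\infty$ gives the first bound in (b).

That bound shows that the entire function $z\mapsto e^{zh}Ze^{-zh}$ has norm at most $C[\zeta]$ on the disc $|z|\leq\delta_0/\|h\|_*$, since the imaginary part of $z$ only contributes unimodular factors. The Schwarz lemma gives the second bound in (b).
\end{proof}

We now fix an absolute constant $0<\delta\leq\min(\delta_0/2,1/8)$. It is taken so small that the factors $C\delta$ which Lemma \ref{lem.weight}(b) produces in Lemmas \ref{lem.coercive} and \ref{lem.h} are at most $1/2$.

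\section{Construction of the resolvent}
\subsection{The ground state}
For a smooth real potential $U$, the lowest eigenvalue $E(U)$ of $-\Delta-U$ is simple and has a smooth positive eigenfunction. We write the latter as $e^{h(U)}$, normalized by $\fint h(U)=0$. The following estimate is proved in Section \ref{sec.ground}, using only Section \ref{sec.prelim}. It is the one place where $\lambda$ has to be small.

\begin{prop}\label{prop.ground}
If $\lambda\leq\lambda_0$, there is a deterministic number $\overline E$, depending on $\eps$, such that the event
\[\Omega:=\big\{\|h(V)\|_*\leq\delta,\ |E(V)-\overline E|\leq\delta\big\}\]
has probability at least $1-\eps^{100}$.
\end{prop}

Let $\phi=e^{h(V)}$. Integration by parts gives, for $u\in H^1$,
\begin{equation}\label{eq.gs}
\langle u,(-\Delta-V-E(V))u\rangle=\Ec(u):=\|\phi\nabla(u/\phi)\|_2^2.
\end{equation}

\subsection{The renormalization constant}
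For $m\in[1/4,2]$ let $A_m=-\Delta-V-\overline E+m$. On $\Omega$, the lowest eigenvalue of $A_m$ lies in $[m-\delta,m+\delta]$. Moreover $\fint\phi\geq1$ by Jensen's inequality, and $\fint\phi^2\leq2$ by Lemma \ref{lem.weight}(a). By the spectral theorem,
\[\frac1{2(m+\delta)}\leq\frac{(\fint\phi)^2}{(m+\delta)\fint\phi^2}\leq(A_m^{-1})_{00}\leq\frac1{m-\delta}\qquad\text{on }\Omega.\]
The continuous function $m\mapsto\Eb[\mathbf 1_\Omega(A_m^{-1})_{00}]$ is thus larger than $1$ at $m=1/4$ and smaller than $1$ at $m=2$. We choose $m$ where it equals $1$ and define $\Cc_\eps:=m-1-\overline E$. Then $\Lc_\eps=A_m$, so
\begin{equation}\label{eq.norm}
\Eb\big[\mathbf 1_\Omega(\Lc_\eps^{-1})_{00}\big]=1,
\end{equation}
and \eqref{eq.gs} gives
\begin{equation}\label{eq.form}
\Ec(u)+\tfrac18\|u\|_2^2\leq\langle u,\Lc_\eps u\rangle\leq\Ec(u)+3\|u\|_2^2\qquad\text{on }\Omega.
\end{equation}

\subsection{The regularized resolvent}
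For $1\leq\mu\leq M$ define
\[Q_\mu:=(\mu^2-1)P_\mu,\qquad B_\mu:=\Lc_\eps+Q_\mu,\qquad R^\mu:=(B_\mu+i\eps^3)^{-1}.\]
Note that $Q_1=0$. We often omit the index $\mu$. The imaginary shift ensures that $\|R\|_{2\to2}\leq\eps^{-3}$ for \emph{every} real $V$. Since $\mathrm dR[W]=RWR$, the facts (G2)--(G4) apply to the entries of $R$. The kernel of $R$ is symmetric and the law of $V$ is translation invariant. Hence $\Eb R$ is a Fourier multiplier, with an even symbol
\[r_\mu(p):=\Eb R^\mu_{pp}.\]

\begin{lemma}\label{lem.coercive}
On $\Omega$ we have, for $u\in H^1$ and $1\leq\mu\leq M$,
\begin{equation}\label{eq.coercive}
\langle u,B_\mu u\rangle\geq c\big(\|u\|_4^2+\mu^2\|u\|_2^2\big),
\end{equation}
and consequently
\begin{equation}\label{eq.Rbound}
\|R\|_{4/3\to4}\leq C,\qquad\|R\|_{2\to2}\leq C\mu^{-2},\qquad\|R-B_\mu^{-1}\|_{2\to2}\leq C\eps^3.
\end{equation}
Furthermore,
\begin{equation}\label{eq.lower}
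|r_\mu(p)|\geq cN^{-2}\qquad\text{if }\max(\mu,|p|)\leq N\leq M.
\end{equation}
\end{lemma}
\begin{proof}
Write $u=\phi v$. From $v=\fint v+\Delta^{-1}\nabla\cdot\nabla v$ and Lemma \ref{lem.weight}(a),(c),
\[\|u\|_4\leq C\|\phi\|_4\|\phi^{-1}\|_2\|u\|_2+C\|\phi\nabla v\|_2\leq C\|u\|_2+C\Ec(u)^{1/2}.\]
Next, $u=\phi P_\mu\phi^{-1}u+\phi(1-P_\mu)\Delta^{-1}\nabla\cdot\nabla v$, and the symbol $\zeta$ of $(1-P_\mu)\Delta^{-1}\nabla$ has $[\zeta]\leq C/\mu$. By Lemma \ref{lem.weight}(b),
\[\|u\|_2\leq\|P_\mu u\|_2+C\delta\|u\|_2+C\mu^{-1}\Ec(u)^{1/2}.\]
We absorb the middle term and use $\mu^2\|P_\mu u\|_2^2\leq\langle u,Q_\mu u\rangle+\|u\|_2^2$. With \eqref{eq.form}, this proves \eqref{eq.coercive}. The first two bounds in \eqref{eq.Rbound} follow because $\langle u,B_\mu u\rangle=\Re\langle u,f\rangle$ for $u=Rf$. The third follows from the resolvent identity.

For \eqref{eq.lower}, take $\psi=\phi P_{2N}\phi^{-1}e_p$. Since $P_{2N}e_p=e_p$, Lemma \ref{lem.weight}(b) gives, on $\Omega$,
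\[\|\psi-e_p\|_2\leq C\delta\|e_p\|_2\leq\tfrac12\|e_p\|_2,\qquad \Ec(\psi)=\|\phi\nabla P_{2N}\phi^{-1}e_p\|_2^2\leq CN^2.\]
By Cauchy--Schwarz and \eqref{eq.form},
\[\langle e_p,B_\mu^{-1}e_p\rangle\geq\frac{|\langle e_p,\psi\rangle|^2}{\langle\psi,B_\mu\psi\rangle}\geq cN^{-2}\geq c\eps^2.\]
Replacing $B_\mu^{-1}$ by $R$ changes this by $O(\eps^3)$, and $\Omega^c$ contributes at most $\eps^{97}$ to $r_\mu(p)$.
\end{proof}

\subsection{Main estimates}
It remains to know the first two moments at $\mu=1$. They are given by the next proposition, which is proved in Sections \ref{sec.flow} and \ref{sec.cum}.

\begin{prop}\label{prop.moments}
Uniformly in $p\in\Zb^4$,
\begin{equation}\label{eq.mean}
|r_1(p)-\langle p\rangle^{-2}|\lesssim g^2\langle p\rangle^2.
\end{equation}
For fixed $p_1,q_1,p_2,q_2\in\Zb^4$,
\begin{equation}\label{eq.var}
\lim_{\eps\to0}g^{-2}\kappa(R^1_{p_1q_1},R^1_{p_2q_2})=\frac{\sigma^2}{(2\pi)^4}\cdot\frac{\mathbf 1_{p_1+p_2=q_1+q_2}}{\langle p_1\rangle^2\langle q_1\rangle^2\langle p_2\rangle^2\langle q_2\rangle^2}.
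\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm.main} assuming Propositions \ref{prop.ground} and \ref{prop.moments}]
Fix $s>4$ and let $R=R^1$.

\textbf{Step 1.} By \eqref{eq.Rbound}, $g^{-1}(G_\eps-R)\to0$ in probability in $H^{-s}$. By \eqref{eq.mean},
\[g^{-2}\|\Eb R-G\|_{H^{-s}}^2\lesssim g^2\sum_{p}\langle p\rangle^{4-2s}\to0.\]
The imaginary part of the kernel of $R$ is the kernel of $-\eps^3RR^*$, whose operator norm is $O(\eps^3)$ in $L^2(\Pb)$. So it suffices to prove that the real field $X:=g^{-1}\Re(R-\Eb R)$ converges in law to $\Hc$.

\textbf{Step 2.} The derivatives of $F=R_{pq}$ are
\[\mathrm dF[W]=\fint(Re_{-p})\,W\,(Re_q),\qquad \mathrm d^2F[W,W']=\fint(WRe_{-p})\,R(W'Re_q)+(W\leftrightarrow W').\]
On $\Omega$, H\"older's inequality and $\|R\|_{4/3\to4}\leq C$ bound them by $C\|W\|_2$ and $C\|W\|_2\|W'\|_2$. Off $\Omega$, the bounds $\|R\|_{2\to2}\leq\eps^{-3}$ and $\|\rho_\eps*w\|_\infty\lesssim\eps^{-2}\|w\|_2$ give $\|DF\|\lesssim g\eps^{-8}$ and $\|D^2F\|\lesssim g^2\eps^{-13}$. Hence, uniformly in $p,q$,
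\begin{equation}\label{eq.DF}
\Eb\|DR_{pq}\|^4\lesssim g^4,\qquad\Eb\|D^2R_{pq}\|^4\lesssim g^8.
\end{equation}
By (G2), $\Eb\|X\|_{H^{-s'}}^2$ is bounded for each $s'>4$. Taking $s'<s$ shows that $X$ is tight in $H^{-s}$.

\textbf{Step 3.} The field $\Hc$ has the law of the kernel of $\sigma(1-\Delta)^{-1}\xi(1-\Delta)^{-1}$, so the right side of \eqref{eq.var} is $\kappa(\Hc_{p_1q_1},\Hc_{p_2q_2})$. Thus $\Var X(\varphi)\to\Var\Hc(\varphi)$ for every real trigonometric polynomial $\varphi(x,y)$. If the limit is zero, then $X(\varphi)\to0$ in probability. Otherwise (G3) and \eqref{eq.DF} show that $X(\varphi)$, divided by its standard deviation, is within distance $O_\varphi(g)$ of a standard Gaussian. In both cases $X(\varphi)\to\Hc(\varphi)$ in law. Together with tightness, this proves the theorem.
\end{proof}

\section{Reduction to cumulant estimates}\label{sec.flow}
In this section we derive Proposition \ref{prop.moments} from a priori bounds on cumulants. These bounds include two derivatives in the momenta, in the following sense.

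\begin{definition}
For a function $f$ on a subset of $\Zb^d$, we write $f\prec_\mu b$ if
\[|f(p)|\lesssim b,\qquad|f(p+k)-f(p)|\lesssim b\,\frac{|k|}\mu,\qquad|f(p+k)+f(p-k)-2f(p)|\lesssim b\,\frac{|k|^2}{\mu^2}\]
whenever the points involved belong to that subset.
\end{definition}

With $\partial_kf=f(\cdot+k)-f$ and $\Delta_k=\partial_k+\partial_{-k}$, we have
\[\Delta_k(f_1f_2)=f_1\Delta_kf_2+f_2\Delta_kf_1+\partial_kf_1\,\partial_kf_2+\partial_{-k}f_1\,\partial_{-k}f_2.\]
So $f_1\prec_\mu b_1$ and $f_2\prec_\mu b_2$ imply $f_1f_2\prec_\mu b_1b_2$. Taking $f_2=1/f_1$ shows that $f\prec_\mu b$ and $|f|\gtrsim b$ imply $1/f\prec_\mu1/b$. Also, $|f|\lesssim b\mu^{-2}$ implies $f\prec_\mu b$, because nonzero lattice vectors have length at least one.

Let $\Lambda_\mu=\{p\in\Zb^4:|p|\leq\mu\}$. Let $\Dc^n$ be the set of $\vp=(p_1,q_1,\dots,p_n,q_n)$ with $\sum p_i=\sum q_i$, and put $\Dc^n_\mu=\Dc^n\cap\Lambda_\mu^{2n}$. By translation invariance, $\kappa(R_{p_1q_1},\dots,R_{p_nq_n})$ vanishes outside $\Dc^n$.

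\begin{prop}\label{prop.cum}
For $1\leq n\leq4$ and $1\leq\mu\leq M$,
\begin{equation}\label{eq.cum}
\kappa(R^\mu_{p_1q_1},\dots,R^\mu_{p_nq_n})\prec_\mu g^{2n-2}\mu^{4-6n}\qquad\text{on }\Dc^n.
\end{equation}
At the scale $\mu=M$ we also have
\begin{gather}
\Eb(VR^M)_{pp}\prec_Mg^2\qquad\text{on }\Zb^4,\label{eq.init1}\\
\kappa(R^M_{00},R^M_{00})=(2\pi)^{-4}g^2r_M(0)^4+O(g^3M^{-8}).\label{eq.init2}
\end{gather}
\end{prop}
We assume this proposition for the rest of the section.

\subsection{The flow equations}
A dot denotes $\mu\partial_\mu$, and $Q(k)$ is the symbol of $Q_\mu$. For momenta in $\Lambda_M$, where $r\neq0$ by \eqref{eq.lower}, define
\begin{gather*}
T_{pq}:=\frac{R_{pq}-\Eb R_{pq}}{r(p)r(q)},\qquad K_n(\vp):=\kappa(T_{p_1q_1},\dots,T_{p_nq_n}),\qquad\Gamma(p):=\frac1{r(p)}-Q(p),\\
S(k):=r(k)^2\dot Q(k),\qquad\Sigma(p):=\sum_kS(k)K_2(p,k,k,p),\qquad\beta(p):=r(p)\Sigma(p).
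\end{gather*}
The function $\dot Q$ is even, supported in $\Lambda_\mu$, and of size $O(\mu^2)$. By \eqref{eq.cum} with $n=1$ and \eqref{eq.lower}, we have $r\prec_\mu\mu^{-2}$ and $1/r\prec_\mu\mu^2$ on $\Lambda_\mu$. It follows that
\begin{equation}\label{eq.K}
|S(k)|\lesssim\mu^{-2},\qquad\sum_k|S(k)|\lesssim\mu^2,\qquad K_n\prec_\mu g^{2n-2}\mu^{4-2n}\ \text{ on }\Dc_\mu^n\quad(n=2,3,4),
\end{equation}
and hence
\begin{equation}\label{eq.Sigma}
\Sigma\prec_\mu g^2\mu^2,\qquad\beta\prec_\mu g^2\qquad\text{on }\Lambda_\mu.
\end{equation}

Substituting $R=r+rTr$ into $\dot R=-R\dot QR$ gives $\dot R=-r(\dot Q+\dot QrT+Tr\dot Q+TST)r$. The expectation of this identity and its centered part are
\begin{gather}
\dot r=-S-r^2\Sigma,\qquad\text{equivalently}\qquad\dot\Gamma=\Sigma,\label{eq.flow1}\\
\dot T_{pq}=(\beta(p)+\beta(q))T_{pq}-\sum_kS(k)\big(T_{pk}T_{kq}-\Eb\,T_{pk}T_{kq}\big).\label{eq.flowT}
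\end{gather}
For centered variables $\kappa(AB,X)=\kappa(A,B,X)$. Thus \eqref{eq.flowT} implies
\begin{equation}\label{eq.flow2}
\dot K_2(\vp)=\sum_{i=1}^2(\beta(p_i)+\beta(q_i))K_2(\vp)-\sum_kS(k)\big[K_3(p_1,k,k,q_1,p_2,q_2)+K_3(p_1,q_1,p_2,k,k,q_2)\big].
\end{equation}
By \eqref{eq.K} and \eqref{eq.Sigma}, the derivative of $K_2$ is smaller than $K_2$ by a factor $g^2$:
\begin{equation}\label{eq.K2dot}
\dot K_2\prec_\mu g^4\qquad\text{on }\Dc^2_\mu.
\end{equation}

\subsection{Proof of (\ref{eq.mean})}
\textbf{Step 1.} We first compute $\Gamma$ at $\mu=M$. The expectation of the $(p,p)$ entry of $(B_M+i\eps^3)R=1$ gives
\[\Gamma_M(p)=|p|^2+1+\Cc_\eps+i\eps^3-\frac{\Eb(VR)_{pp}}{r_M(p)}.\]
By \eqref{eq.init1}, the last term is $\prec_Mg^2M^2$ on $\Lambda_M$. Since $\Gamma$ is even, $\Gamma(p)-\Gamma(0)$ is half of a second difference. Therefore
\begin{equation}\label{eq.GammaM}
\Gamma_M(p)-\Gamma_M(0)=|p|^2+O(g^2|p|^2),\qquad p\in\Lambda_M.
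\end{equation}

\textbf{Step 2.} Let $p,k\in\Lambda_\mu$. We use \eqref{eq.K} at the scale $M$ and integrate \eqref{eq.K2dot} from $\mu$ to $M$. This gives, at the scale $\mu$,
\begin{align*}
\big|K_2(p,k,k,p)+K_2(-p,k,k,-p)-2K_2(0,k,k,0)\big|&\lesssim g^2\frac{|p|^2}{M^2}+\int_\mu^Mg^4\frac{|p|^2}{\nu^2}\,\frac{\mathrm d\nu}\nu\\
&\lesssim|p|^2\Big(\frac{g^2}{M^2}+\frac{g^4}{\mu^2}\Big).
\end{align*}
We sum against $S(k)$ and use that $\Sigma=\dot\Gamma$ is even, to get
\[|\Sigma_\mu(p)-\Sigma_\mu(0)|\lesssim|p|^2\big(g^2\mu^2M^{-2}+g^4\big).\]
Now integrate \eqref{eq.flow1} from $\mu$ to $M$. By \eqref{eq.GammaM} and $g^4\log M\leq g^2$, we obtain $\Gamma_\mu(p)-\Gamma_\mu(0)=|p|^2+O(g^2|p|^2)$.

For $\Gamma_\mu(0)$ we integrate from the other end. By \eqref{eq.norm} and \eqref{eq.Rbound}, $\Gamma_1(0)=1+O(\eps^3)$. Then \eqref{eq.Sigma} and \eqref{eq.flow1} give $\Gamma_\mu(0)=1+O(g^2\mu^2)$. Altogether,
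\begin{equation}\label{eq.Gamma}
\Gamma_\mu(p)=\langle p\rangle^2+O(g^2\mu^2),\qquad p\in\Lambda_\mu,\quad1\leq\mu\leq M.
\end{equation}

\textbf{Step 3.} Let $p\in\Lambda_M$ and $N=\max(1,|p|)$. For $\mu\leq N$, \eqref{eq.lower} and \eqref{eq.cum} give
\[|\Sigma_\mu(p)|=\Big|r(p)^{-2}\sum_k\dot Q(k)\,\kappa(R_{pk},R_{kp})\Big|\lesssim N^4\cdot\mu^6\cdot g^2\mu^{-8}.\]
We integrate this over $[1,N]$ and use \eqref{eq.Gamma} at $\mu=N$. The result is $1/r_1(p)=\Gamma_1(p)=\langle p\rangle^2+O(g^2\langle p\rangle^4)$. Multiplying by $r_1(p)\langle p\rangle^{-2}$ and using $|r_1|\lesssim1$ proves \eqref{eq.mean}. For $|p|>M$, \eqref{eq.mean} follows from $|r_1|\lesssim1$ alone. \qed

\subsection{Proof of (\ref{eq.var})}
Define the effective variance $\gamma_\mu:=\kappa(T_{00},T_{00})$ and the error parameter $\alpha_\mu:=g^2+\mu/M$. We know that $\gamma=O(g^2)$ and $\dot\gamma=O(g^4)$.

\textbf{Step 1.} The covariance is almost independent of the momenta. Indeed, the bounds on first differences in \eqref{eq.K} and \eqref{eq.K2dot} give, at the scale $\mu$,
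\begin{equation}\label{eq.flat}
|K_2(\vp)-\gamma_\mu|\lesssim g^2\frac\mu M+\int_\mu^Mg^4\frac\mu\nu\,\frac{\mathrm d\nu}\nu\lesssim g^2\alpha_\mu,\qquad\vp\in\Dc_\mu^2.
\end{equation}

\textbf{Step 2.} For $q\in\Lambda_\mu$ let $J(q):=\kappa(T_{00},T_{0q},T_{q0})$. We claim that
\begin{equation}\label{eq.J}
J(q)=\gamma^2\big(4r(q)+2r(0)\big)+O(g^4\mu^{-2}\alpha_\mu).
\end{equation}
Differentiate $J$ by \eqref{eq.flowT}, and use the identity
\[\kappa(AB,X,Y)=\kappa(A,B,X,Y)+\kappa(A,X)\kappa(B,Y)+\kappa(A,Y)\kappa(B,X)\]
for centered variables. By \eqref{eq.K} and \eqref{eq.Sigma}, the terms containing $\beta$ or $K_4$ add up to $O(g^6\mu^{-2})$. There remain six products of two covariances. In each of them, conservation of momentum determines $k$:
\[\begin{array}{c|c|c}
\text{factor differentiated}&\text{product }AB&\text{values of }k\\\hline
T_{00}&T_{0k}T_{k0}&q,\ -q\\
T_{0q}&T_{0k}T_{kq}&0,\ q\\
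T_{q0}&T_{qk}T_{k0}&0,\ q
\end{array}\]
Since $S$ is even, \eqref{eq.flat} gives
\[\dot J(q)=-\gamma^2\big(4S(q)+2S(0)\big)+O(g^4\mu^{-2}\alpha_\mu).\]
We have $\dot r=-S+O(g^2\mu^{-2})$ by \eqref{eq.flow1}, and $\dot\gamma=O(g^4)$. Hence the difference $J(q)-\gamma^2(4r(q)+2r(0))$ has derivative $O(g^4\mu^{-2}\alpha_\mu)$. At the scale $M$ this difference is $O(g^4M^{-2})$ by \eqref{eq.K}. Integrating from $\mu$ to $M$ proves \eqref{eq.J}.

\textbf{Step 3.} At $\vp=0$, equation \eqref{eq.flow2} reads $\dot\gamma=4\beta(0)\gamma-2\sum_qS(q)J(q)$. By \eqref{eq.flat},
\[\beta(0)=\gamma\,r(0)\sum_qS(q)+O(g^2\alpha_\mu).\]
When we insert this and \eqref{eq.J}, the terms containing $r(0)$ cancel, and we are left with
\begin{equation}\label{eq.gamma}
\dot\gamma=-8\gamma^2\sum_q\dot Q(q)r(q)^3+O(g^4\alpha_\mu).
\end{equation}
To evaluate the sum, put $k=q/\mu$. By \eqref{eq.Gamma}, for $q\in\Lambda_\mu$,
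\[\frac1{r(q)}=\mu^2\big(|k|^2+\theta(k)\big)+O(1+g^2\mu^2),\qquad\dot Q(q)=\mu^2\big(2\theta-k\cdot\nabla\theta\big)(k)+O(1).\]
Both $|1/r(q)|$ and $\mu^2(|k|^2+\theta(k))$ are comparable to $\mu^2$. So the sum is, up to $O(g^2+\mu^{-2})$, a Riemann sum of mesh $1/\mu$ for
\[\int_{|k|\leq1}\frac{2\theta-k\cdot\nabla\theta}{(|k|^2+\theta)^3}\,\mathrm dk=\frac12\int_{|k|\leq1}\nabla\cdot\frac{k}{(|k|^2+\theta)^2}\,\mathrm dk=\frac12|\mathbb S^3|=\pi^2.\]
The normalized variance $y_\mu:=(2\pi)^4g^{-2}\gamma_\mu$ therefore satisfies
\[\dot y=-\frac{g^2}{2\pi^2}\,y^2+O\Big(g^2\Big(g^2+\frac\mu M+\frac1\mu\Big)\Big),\qquad y_M=1+O(g),\]
where the value at $M$ comes from \eqref{eq.init2} and \eqref{eq.lower}. The error term has integral $O(g^2)$ over $[1,M]$ against $\mathrm d\mu/\mu$. Without the errors, the solution is
\[\overline y_\mu=\Big(1-\frac{g^2}{2\pi^2}\log\frac M\mu\Big)^{-1}.\]
Both $y$ and $\overline y$ are bounded, and $g^2\log M\leq1$. Gronwall's inequality gives $y_\mu=\overline y_\mu+O(g)$ on $[1,M]$. In particular $y_N\to\sigma^2$ for every fixed $N$.

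\textbf{Step 4.} Fix $\vp\in\Dc^2$ and choose $N\geq1$ with $\vp\in\Dc_N^2$. For $\mu\leq N$ we have $1/r=O_N(1)$ on $\Lambda_N$ by \eqref{eq.lower}, so \eqref{eq.cum} and \eqref{eq.flow2} give $\dot K_2(\vp)=O_N(g^4)$. Using \eqref{eq.flat} at the scale $N$, we find that $K_2(\vp)=\gamma_N+O_N(g^4)$ at the scale $1$. Hence $g^{-2}K_2(\vp)\to(2\pi)^{-4}\sigma^2$. Multiplying by $r_1(p_1)r_1(q_1)r_1(p_2)r_1(q_2)$ and applying \eqref{eq.mean} proves \eqref{eq.var}. \qed

\section{Proof of the cumulant estimates}\label{sec.cum}
This section proves Proposition \ref{prop.cum}. We first localize the bound $\|R\|_{4/3\to4}\leq C$ to the length $1/\mu$, and then apply it to each term of the tree formula.

\subsection{Local bounds}
Fix $1\leq\mu\leq M$. For a center $z\in\Tb^4$, let
\[\omega(x):=1+\mu|x-z|,\qquad\|u\|_{(a)}:=\mu\|\omega^{-a}u\|_4,\]
where $|x-z|$ is the distance on the torus. All estimates below are uniform in $z$. Note that $|f|\leq\omega^2$ implies $\|f\|_{(4)}\leq C$.

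\begin{lemma}\label{lem.local}
On $\Omega$, provided all the indices lie in $[0,50]$, we have
\begin{align}
\|Ru\|_{(a+3)}&\lesssim\mu^{-2}\|u\|_{(a)},\label{eq.loc1}\\
\big\|R\big(u_1\cdot\eta_\eps*(u_2u_3)\big)\big\|_{(a_1+a_2+a_3)}&\lesssim\mu^{-2}\|u_1\|_{(a_1)}\|u_2\|_{(a_2)}\|u_3\|_{(a_3)}.\label{eq.loc2}
\end{align}
\end{lemma}
\begin{proof}
We begin with the following estimate of Combes--Thomas type \cite{CT73}:
\begin{equation}\label{eq.CT}
\|\omega^{-a}Rf\|_4\leq C\|\omega^{-a}f\|_{4/3},\qquad0\leq a\leq50,\quad f\in L^2.
\end{equation}
Let $\psi=-a\log(1+t\mu|x-z|)$ with $t\in(0,1)$. Then
\[|\nabla\psi|\leq Ct\mu,\qquad|e^{\psi(x)-\psi(y)}-1|\leq Ct(1+\mu|x-y|)^{50}.\]
The kernel of $P_\mu$ is bounded by $C\mu^4(1+\mu|x-y|)^{-60}$, so Schur's test gives $\|e^\psi Q_\mu e^{-\psi}-Q_\mu\|_{2\to2}\leq Ct\mu^2$. For $w=e^\psi Rf$, integration by parts yields
\begin{align*}
\Re\langle w,e^\psi f\rangle&=\langle w,B_\mu w\rangle-\|w\nabla\psi\|_2^2+\Re\langle w,(e^\psi Q_\mu e^{-\psi}-Q_\mu)w\rangle\\
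&\geq\langle w,B_\mu w\rangle-Ct\mu^2\|w\|_2^2.
\end{align*}
If $t$ is a small absolute constant, the right side is at least $c\|w\|_4^2$ by \eqref{eq.coercive}. Since $e^\psi$ is then comparable to $\omega^{-a}$, H\"older's inequality gives \eqref{eq.CT}.

Now \eqref{eq.loc1} follows from \eqref{eq.CT}, H\"older's inequality and $\|\omega^{-3}\|_2\leq C\mu^{-2}$. For \eqref{eq.loc2}, note that $\eta_\eps$ is a probability density supported in a ball of radius $O(\eps)=O(1/\mu)$, across which $\omega$ changes by a bounded factor. Hence
\[\|\omega^{-a_2-a_3}\,\eta_\eps*(u_2u_3)\|_2\lesssim\|\omega^{-a_2}u_2\|_4\|\omega^{-a_3}u_3\|_4,\]
and we conclude again by \eqref{eq.CT} and H\"older's inequality.
\end{proof}

\begin{lemma}\label{lem.symbol}
Let $j\leq7$ and let $\Uc:(L^\infty)^j\to L^2$ be a bounded multilinear map. Suppose that, for every center $z$, we have $\|\Uc(f_1,\dots,f_j)\|_{(50)}\leq b$ whenever all $|f_i|\leq\omega^2$. Then
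\[\fint e_{k_0}\,\Uc(e_{k_1},\dots,e_{k_j})\prec_\mu b\qquad\text{on }\{k_0+\dots+k_j=0\}\subset(\Zb^4)^{j+1}.\]
\end{lemma}
\begin{proof}
For $k\in\Rb^4$ let $e_k^z(x)=e^{ik\cdot(x-z)}$, where $x-z$ is represented in $[-\pi,\pi)^4$. Define, for real momenta,
\[\Phi(k_0,\dots,k_j):=\fint_{z\in\Tb^4}\fint_{|x-z|\leq1/\mu}e^z_{k_0}(x)\,\Uc(e^z_{k_1},\dots,e^z_{k_j})(x)\,\mathrm dx\,\mathrm dz.\]
At lattice points with $\sum k_i=0$ the phases $e^{-ik_i\cdot z}$ cancel, so $\Phi$ equals the quantity in the statement. For $|\alpha|\leq2$ we have $|\partial_k^\alpha e_k^z|\leq\mu^{-|\alpha|}\omega^2$. Moreover $\fint_{|x-z|\leq1/\mu}|u|\leq C\|u\|_{(50)}$. Therefore $|\partial^\alpha\Phi|\leq Cb\mu^{-|\alpha|}$ for $|\alpha|\leq2$, and Taylor's formula finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop.cum}}
\textbf{Step 1.} We apply \eqref{eq.tree} to $F_i=R_{p_iq_i}$ and describe the resulting terms. Let $R^{(i)}$ be the resolvent with potential $V^{(i)}$. Define \emph{branches} by two rules:
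\begin{enumerate}[(i)]
\item $R^{(i)}f$ is a branch with the single input $f$;
\item if $u_1,u_2,u_3$ are branches with disjoint sets of inputs, then $R^{(i)}(u_1\cdot\eta_\eps*(u_2u_3))$ is a branch.
\end{enumerate}
We claim that the expression inside the expectation in \eqref{eq.tree} is a sum of at most $C$ terms of the form
\begin{equation}\label{eq.branch}
\big((2\pi)^{-4}g^2\big)^{n-1}\fint e_{-p_1}\,\Uc(e_{q_1},e_{-p_2},e_{q_2},\dots,e_{-p_n},e_{q_n}),
\end{equation}
where $\Uc$ is a branch with $2n-1$ inputs, built with $n-1$ uses of rule (ii).

This is clear for $n=1$. In general, grow $\tau$ from the vertex $1$ by attaching one leaf at a time. Attaching a new vertex $j$ to $i$ differentiates the previous expression with respect to $V^{(i)}$, in the direction
\[W=\sum_\ell c_\ell\,\mathrm dF_j[e_{-\ell}]\,e_\ell=(2\pi)^{-4}g^2\,\eta_\eps*\big(R^{(j)}e_{-p_j}\cdot R^{(j)}e_{q_j}\big).\]
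By the Leibniz rule, this replaces one sub-branch $u$ whose outermost resolvent is $R^{(i)}$ by $R^{(i)}(uW)$. Up to the constant factor in $W$, that is an application of rule (ii), and the claim follows.

\textbf{Step 2.} Consider the event that $\Omega$ holds for each of $V^{(1)},\dots,V^{(n)}$. On it, \eqref{eq.loc1} gives $\|R^{(i)}f\|_{(7)}\lesssim\mu^{-2}$ for every input with $|f|\leq\omega^2$. Each use of rule (ii) costs one more factor $\mu^{-2}$ by \eqref{eq.loc2}, and the indices add up to $7(2n-1)\leq49$. So Lemma \ref{lem.symbol} applies with
\[b\lesssim\mu^{-2(2n-1)-2(n-1)}=\mu^{4-6n},\]
and \eqref{eq.branch} is $\prec_\mu g^{2n-2}\mu^{4-6n}$ with deterministic constants.

The complementary event has probability at most $4\eps^{100}$, because each $V^{(i)}$ has the law of $V$. There we bound each of the $3n-2\leq10$ resolvents by $\eps^{-3}$ on $L^2$, and use $\|\eta_\eps*(u_2u_3)\|_\infty\lesssim\eps^{-4}\|u_2\|_2\|u_3\|_2$ at most three times. The contribution to the expectation is $O(g^{2n-2}\eps^{58})=O(g^{2n-2}\mu^{2-6n})$, which is also $\prec_\mu g^{2n-2}\mu^{4-6n}$. This proves \eqref{eq.cum}.

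\textbf{Step 3.} From now on $\mu=M$. Gaussian integration by parts gives
\[\Eb(VR)_{pp}=\sum_\ell c_\ell\,\Eb\fint e_{-p}\,\Uc_\ell(e_p),\qquad\Uc_\ell(f):=e_\ell R(e_{-\ell}Rf).\]
On $\Omega$, two applications of \eqref{eq.loc1} show that Lemma \ref{lem.symbol} applies to $\Uc_\ell$ with $b\lesssim M^{-4}$, uniformly in $\ell$. The event $\Omega^c$ contributes at most $\eps^{94}$ to each expectation. Since $\sum c_\ell\lesssim g^2M^4$, we obtain \eqref{eq.init1}.

\textbf{Step 4.} Let $u=Re_0$ and $r_0=r_M(0)$, so that $\Eb u=r_0=O(M^{-2})$. We apply (G2) to each Fourier coefficient of $u$ and use \eqref{eq.Rbound}:
\[\Eb\|u-r_0\|_2^2\leq\sum_\ell c_\ell\,\Eb\|R(e_\ell u)\|_2^2\lesssim g^2M^{-4}.\]
The function $F=R_{00}-r_0^2V_0$ has $\mathrm dF[W]=\fint(u^2-r_0^2)W$, so $\|DF\|\leq g\|\rho_\eps*(u^2-r_0^2)\|_2$. By Cauchy--Schwarz,
\[|\rho_\eps*(u^2-r_0^2)|^2\leq\big(\rho_\eps*|u+r_0|^2\big)\big(\rho_\eps*|u-r_0|^2\big).\]
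On $\Omega$ the first factor is $O(M^{-4})$ at every point $z$, because $\|u\|_{(7)}\lesssim M^{-2}$ for every center $z$. Off $\Omega$ we have $\|DF\|\lesssim\eps^{-8}$. Thus (G2) gives
\[\Var F\lesssim g^2M^{-4}\,\Eb\|u-r_0\|_2^2+\eps^{84}\lesssim g^4M^{-8}.\]
Since $R_{00}=r_0^2V_0+F$ and $\Eb V_0^2=(2\pi)^{-4}g^2$, this proves \eqref{eq.init2}. \qed

\section{Proof of the ground state estimate}\label{sec.ground}
It remains to prove Proposition \ref{prop.ground}.

\subsection{A deterministic lemma}
In terms of $h=h(U)$ and $E=E(U)$, the eigenvalue equation is
\begin{equation}\label{eq.h}
-\Delta h-|\nabla h|^2=U+E.
\end{equation}
The eigenvalue is simple and the eigenfunction is positive. So for smooth real $U$ and $W$, the map $t\mapsto(h(U+tW),E(U+tW))$ is smooth with values in $C^2\times\Rb$.

\begin{lemma}\label{lem.h}
Let $U,W$ be smooth and real.
\begin{enumerate}[(a)]
\item If $\|h(U)\|_*\leq\delta$, then $v=\partial_th(U+tW)|_{t=0}$ satisfies $\|v\|_*\leq C\|W\|_2$.
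\item We always have $\|\nabla h(U)\|_\infty\leq C(1+\|U\|_{C^1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $a=e^{2h}$ and let $E'$ be the derivative of the eigenvalue. Differentiating \eqref{eq.h} gives
\[-\nabla\cdot(a\nabla v)=a(W+E').\]
Integrating, we find $E'=-\fint aW/\fint a$. Since $\fint a\geq1$ and $\fint a^2\leq2$, we have $|E'|\leq C\|W\|_2$. Let $\Pi=\nabla\Delta^{-1}\nabla\cdot$ be the projection onto gradients. On the torus it has the smooth symbol $(1-\theta(k))\,k\otimes k/|k|^2$. Since $\Pi\nabla v=\nabla v$, the equation implies
\[\nabla v=(\Pi-a^{-1}\Pi a)\nabla v-a^{-1}\nabla\Delta^{-1}\big(a(W+E')\big).\]
Lemma \ref{lem.weight}(b),(c), applied to $-2h$, gives $\|\nabla v\|_4\leq C\delta\|\nabla v\|_4+C\|W\|_2$. We absorb the first term and use $\|v\|_*\leq C\|\nabla v\|_4$.

(b) This is Bernstein's argument. At a maximum point of $|\nabla h|^2$, equation \eqref{eq.h} gives $\nabla\Delta h=-\nabla U$. Hence, at that point,
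\[0\geq\tfrac12\Delta|\nabla h|^2=|\nabla^2h|^2-\nabla h\cdot\nabla U\geq\tfrac14\big(|\nabla h|^2+U+E\big)^2-|\nabla h||\nabla U|.\]
Since $|E|\leq\|U\|_\infty$, we get $|\nabla h|^2\leq2\|U\|_\infty+|\nabla h|+\|\nabla U\|_\infty$, which implies (b).
\end{proof}

\subsection{Proof of Proposition \ref{prop.ground}}
\textbf{Step 1.} We truncate $h$ to make it globally Lipschitz. Let $\chi$ equal $1$ on $[0,\delta/2]$, equal $0$ on $[\delta,\infty)$, and be affine in between. Set
\[\widetilde h(U):=\chi(\|h(U)\|_*)\,h(U).\]
Consider $\widetilde h$ along a line $U+tW$. It vanishes near any point where $\|h\|_*>\delta$. At a point where $\|h\|_*\leq\delta$, its speed in the norm $\|\cdot\|_*$ is at most $(1+\frac2\delta\|h\|_*)\|\partial_th\|_*\leq C\|W\|_2$, by Lemma \ref{lem.h}(a). Therefore
\begin{equation}\label{eq.Lip}
\|\widetilde h(U)-\widetilde h(U')\|_*\leq C\|U-U'\|_2\qquad\text{for all smooth real }U,U'.
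\end{equation}

\textbf{Step 2.} Fix $t\in[0,1]$ and a cube $I$ of side at most $2\pi$, and let $f=\widetilde h(tV)$. Orthogonality of dyadic martingale differences gives
\[(\osc_If)^2=\sum_{j\geq1}16^{-j}\sum_J|f_J-f_{J^+}|^2.\]
Here $J$ runs over the $16^j$ dyadic subcubes of $I$ of generation $j$, and $J^+$ is the parent of $J$.

The field $f$ is stationary, and it is integrable by Lemma \ref{lem.h}(b). So $f_J-f_{J^+}$ has mean zero. The linear functional $f\mapsto f_J-f_{J^+}$ is bounded by $4\|f\|_*$. Hence \eqref{eq.Lip} and (G1) give $\Eb|f_J-f_{J^+}|^2\leq Cg^2$. By Lemma \ref{lem.h}(b) and \eqref{eq.noise}, the same expectation is also at most $C4^{-j}\Eb\|\nabla f\|_\infty^2\leq4^{-j}\eps^{-11}$. We use the first bound for $j\leq10|\log\eps|$ and the second for larger $j$, and obtain
\[\Eb(\osc_If)^2\leq Cg^2|\log\eps|=C\lambda^2.\]
If $\lambda_0$ is small, this implies $\Eb\osc_If\leq\delta/8$. By \eqref{eq.Lip}, $\osc_If$ is itself $C$-Lipschitz in $V$. So (G1) gives, again for small $\lambda_0$,
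\begin{equation}\label{eq.tail}
\Pb\big(\osc_I\widetilde h(tV)>\delta/4\big)\leq2e^{-c\delta^2/g^2}=2\eps^{c\delta^2/\lambda^2}\leq\eps^{200}.
\end{equation}

\textbf{Step 3.} By \eqref{eq.noise}, we have $\|V\|_{C^1}\leq\eps^{-6}$ outside an event of probability $\eps^{200}$. When this bound holds, \eqref{eq.Lip} and Lemma \ref{lem.h}(b) show that $\osc_I\widetilde h(tV)$ is a $C\eps^{-6}$-Lipschitz function of $t$, the center of $I$ and the side of $I$. These six real parameters admit a net of mesh $\eps^7$ with $C\eps^{-42}$ points. Applying \eqref{eq.tail} on the net, we find that with probability at least $1-\eps^{150}$,
\[\|\widetilde h(tV)\|_*\leq\delta/4+C\eps<\delta/2\qquad\text{for all }t\in[0,1].\]
On this event, the continuous function $t\mapsto\|h(tV)\|_*$ cannot take the value $\delta/2$, since at such a point $\widetilde h=h$. It vanishes at $t=0$. Hence $\|h(V)\|_*<\delta/2$.

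\textbf{Step 4.} Finally we treat the eigenvalue. Define
\[\widetilde E(U):=\inf\Big\{\fint\big(|\nabla u|^2-Uu^2\big):\ u\in H^1\text{ real},\ \fint u^2=1,\ \fint u^4\leq2\Big\}.\]
By Cauchy--Schwarz, $\widetilde E$ is an infimum of functions of $U$ that are $1$-Lipschitz for the $L^2$ norm, so it is $1$-Lipschitz too. If $\|h(U)\|_*\leq\delta$, then Lemma \ref{lem.weight}(a) and $\fint e^{2h}\geq1$ show that the normalized ground state is admissible, and so $\widetilde E(U)=E(U)$. Put $\overline E:=\Eb\widetilde E(V)$. By (G1), for small $\lambda_0$,
\[\Pb\big(|\widetilde E(V)-\overline E|>\delta\big)\leq2\eps^{\delta^2/(2\lambda^2)}\leq\eps^{200}.\]
Together with \textbf{Step 3}, this proves Proposition \ref{prop.ground}, and completes the proof of Theorem \ref{thm.main}. \qed

\end{document}
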